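\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,thmtools,thm-restate}
\setlist[enumerate,1]{label={\textup{(\roman*)}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{Int}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Diagonals inside the essential numerical range]{Diagonals inside the essential numerical range \\ with applications to hyponormal and Toeplitz operators}
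\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every operator outside a nowhere dense class, we determine which sequences in the interior of the essential numerical range are diagonals. They are those for which an extended Blaschke sum diverges. This turns the sufficient conditions of Herrero and of M\"uller--Tomilov into a characterization.

For hyponormal operators we express the condition through the spectrum. In particular, we find all diagonals of every pure hyponormal operator, and of every Toeplitz operator whose symbol has an essential value interior to the convex hull of its essential range.
\end{abstract}

\maketitle

\section{INTRODUCTION}

We work on a separable infinite dimensional complex Hilbert space $H$, and all bases are orthonormal. A \emph{tuple} is a family $T=(T_1,\dots,T_k)$ of bounded selfadjoint operators, which need not commute. A single operator $A$ is identified with $(\Re A,\Im A)$, and $\mathbb C$ with $\mathbb R^2$. For $f\in H$ and $y\in\mathbb R^k$ put
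\[
q(f)=\big(\ip{T_1f}{f},\dots,\ip{T_kf}{f}\big),\qquad y\cdot T=\sum_j y_jT_j.
\]
A sequence $\lambda=(\lambda_n)$ is a \emph{diagonal} of $T$ if $\lambda_n=q(e_n)$ for some basis $(e_n)$. The numerical range $W(T)$ is the image of the unit sphere under $q$. The essential numerical range $K=W_e(T)$ is the set of limits of $q$ along orthonormal sequences. It is compact and convex \cite{LP}, with support function
\[
h(u)=\max_{z\in K}u\cdot z=\max\sigma_e(u\cdot T).
\]

The diagonals of selfadjoint operators are largely understood; see Bownik--Jasper \cite{BJ} for the noncompact case. The prototype is Kadison's theorem \cite{K}, which for sequences in the open interval reads as follows.

\begin{theorem}[\cite{K}]\label{thm:kadison}
Let $P$ be a projection of infinite rank and nullity, let $0<\lambda_n<1$, and put $a=\sum_{\lambda_n<1/2}\lambda_n$ and $b=\sum_{\lambda_n\ge1/2}(1-\lambda_n)$. Then $\lambda$ is a diagonal of $P$ if and only if either $a+b=\infty$, or both sums converge, both have infinitely many terms, and $a-b\in\mathbb Z$.
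\end{theorem}

Much less is known about a fixed non-selfadjoint operator. Fan \cite{F} and Fan--Fong \cite{FF} settled the case of constant diagonals. Herrero \cite{H} began the systematic study of sequences in $\Int W_e(A)$, and proved that such a sequence is a diagonal if it has a limit point in $\Int W_e(A)$. M\"uller and Tomilov weakened this hypothesis to a condition of Blaschke type.

\begin{theorem}[{\cite[Theorem 1.1]{MT}}]\label{thm:mt}
A sequence $\lambda$ in $\Int K$ is a diagonal of $T$ whenever
\begin{equation}\label{eq:blaschke}
\sum_n\dist(\lambda_n,\partial K)=\infty.
\end{equation}
\end{theorem}

Condition \eqref{eq:blaschke} is known to be necessary in special cases, the model being the unilateral shift; see \cite{H} and \cite[Section 4]{MT}. It is not necessary in general, which leaves the following problem.

\begin{problem}\label{prob}
Which sequences in $\Int W_e(T)$ are diagonals of a given $T$?
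\end{problem}

There are two visible ways for a diagonal to violate \eqref{eq:blaschke}. The numerical range may reach beyond $K$, or the operator may be rigid in the way that a projection is. We show that there is no third way. The next definition makes these two precise.

\begin{definition}
For $x\in\Int K$ and $z\in\mathbb R^k$ let $d(x,z)=\dist\big(x,\partial\conv(K\cup\{z\})\big)$. The \emph{extended Blaschke sum} of a sequence $\lambda$ in $\Int K$ is
\[
\beta(\lambda)=\sup\sum_{n\in F}d\big(\lambda_n,q(f_n)\big),
\]
taken over all finite $F\subset\mathbb N$ and all orthonormal families $(f_n)_{n\in F}$.

A basis $(e_n)$ is \emph{extremal} if there are unit vectors $u_n\in\mathbb R^k$ with
\[
\sum_n\big\|\big(u_n\cdot T-h(u_n)\big)e_n\big\|^2<\infty.
\]
We call $T$ \emph{exceptional} if it has an extremal basis.
\end{definition}

The families $(f_n)$ are subject to no condition involving $\lambda$. The number $\beta(\lambda)$ is at least the sum in \eqref{eq:blaschke}, with equality if $W(T)\subset K$. For $k=1$, being exceptional means being a Hilbert--Schmidt perturbation of an affine function of a projection.

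\begin{restatable*}{theorem}{mainone}\label{thm:main}
Suppose that $T$ is not exceptional. A sequence $\lambda$ in $\Int W_e(T)$ is a diagonal of $T$ if and only if $\beta(\lambda)=\infty$.
\end{restatable*}

Sufficiency holds for all tuples. Necessity fails for projections by Theorem~\ref{thm:kadison}, and we do not solve Problem~\ref{prob} for exceptional tuples. Our second theorem shows that few operators are lost.

\begin{restatable*}{theorem}{maintwo}\label{thm:rare}
The non-exceptional operators $A$ with $\Int W_e(A)\ne\emptyset$ include a norm open dense subset of $B(H)$. They also include every hyponormal operator which is not normal.
\end{restatable*}

Together these results give \emph{all} diagonals of pure hyponormal operators and of a large class of Toeplitz operators (Corollary~\ref{cor:all}). A general hyponormal operator may have eigenvalues outside $K$, and our third theorem measures their effect exactly.

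\begin{restatable*}{theorem}{mainthree}\label{thm:hypo}
Let $A$ be hyponormal and not exceptional. Let $(\mu_j)$ list its eigenvalues outside $K=W_e(A)$, with multiplicity. For a sequence $\lambda$ in $\Int K$ the following are equivalent:
\begin{enumerate}
\item $\lambda$ is a diagonal of $A$;
\item $\sum_n\dist(\lambda_n,\partial W(A+X))=\infty$ for every trace-class $X$;
\item $\sum_n\dist\big(\lambda_n,\partial\conv(K\cup\{\mu'_1,\mu'_2,\dots\})\big)=\infty$ whenever $\sum_j|\mu_j-\mu_j'|<\infty$.
\end{enumerate}
\end{restatable*}

Besides the non-normal hyponormal operators, this covers every normal operator whose essential spectrum meets the interior of its convex hull (Proposition~\ref{prop:essnormal}). One might expect (ii) to replace the supremum in Theorem~\ref{thm:main} for general operators. Section~\ref{sec:example} shows that it cannot.

We comment briefly on the methods. As in \cite{MT}, we obtain completeness by repeatedly reducing the distance from a given vector to the span constructed so far. Here the reduction is made by a single unitary whose effect on the diagonal is bounded in $\ell^1$. The passage from a summability condition on a diagonal to a Hilbert--Schmidt condition on the operator goes back to Kadison \cite{K} and Arveson \cite{Ar}, where it rests on positivity. When $W(T)\not\subset K$ that positivity is missing, and we use a perturbation argument in its place.

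\section{CONSTRUCTING THE BASIS}

All the notions above respect translation of $T$ by scalars. So whenever $\Int K\neq\emptyset$ we may assume $0\in\Int K$, and we put
\[
r=\dist(0,\partial K),\qquad R=\sum_j\|T_j\|.
\]
Then $K$ and $W(T)$ lie in the ball of radius $R$ about $0$. Computing the distance to the boundary with support functions gives
\begin{equation}\label{eq:d}
d(x,z)=\min_{|u|=1}\big(\max\{h(u),u\cdot z\}-u\cdot x\big).
\end{equation}
Hence $d$ is $1$-Lipschitz in each variable and concave in the first. We also use, without comment, that $\sum_n|\ip{Xf_n}{f_n}|\le\|X\|_1$ for orthonormal $(f_n)$.

\begin{lemma}\label{lem:spare}
Let $E$ be a finite dimensional subspace and $z_1,\dots,z_m\in\Int K$. There are orthonormal $v_1,\dots,v_m$ with $q(v_i)=z_i$ such that $v_i$ and all $T_jv_i$ are orthogonal to $E$ and to every $v_l$ with $l\ne i$.
\end{lemma}

\begin{proof}
By \cite[Proposition 4.1]{MT}, each point of $\Int K$ is the value of $q$ at a unit vector in any prescribed closed subspace of finite codimension. Choose $v_i$ orthogonal to $E$, to all $T_jE$, and to all $v_l$ and $T_jv_l$ with $l<i$.
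\end{proof}

We call these \emph{spare vectors} for $E$. The next proposition is the inductive step of the construction.

\begin{proposition}\label{prop:step}
Suppose $\beta(\lambda)=\infty$. Let $F_0\subset\mathbb N$ be finite, let $E$ be a subspace of dimension $m<\infty$, and let $x\perp E$ be a unit vector. There are a finite set $G\subset\mathbb N\setminus F_0$ and orthonormal vectors $(e_n)_{n\in G}$ in $E^\perp$ with
\[
q(e_n)=\lambda_n\quad(n\in G),\qquad \sum_{n\in G}|\ip{x}{e_n}|^2\ge\frac12.
\]
\end{proposition}

\begin{proof}
For an orthonormal family $(f_n)_{n\in F}$ put $s_n=d(\lambda_n,q(f_n))/(2R)\in(0,\frac12]$. Since $\beta(\lambda)=\infty$, we can choose a finite family with $F\cap F_0=\emptyset$ and
\[
S:=\sum_{n\in F}s_n\ge 32(m+1)R/r.
\]
The point $(1+s_n)\lambda_n$ is interior to $\conv(K\cup\{q(f_n)\})$. It therefore equals $\tau_nq(f_n)+(1-\tau_n)z_n$ with $0\le\tau_n<1$ and $z_n\in\Int K$. Take spare vectors $v_n$ with values $z_n$ for the span of the $f_n$. The vectors $g_n=\sqrt{\tau_n}f_n+\sqrt{1-\tau_n}\,v_n$ are orthonormal, and $q(g_n)=(1+s_n)\lambda_n$.

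Let $g=\sum_n\sqrt{s_n/S}\,g_n$, and let $E'$ be an $m$-dimensional subspace orthogonal to all $g_n$. There is a unitary $U$ with $UE'=E$ and $Ug=x$ which is the identity on the orthogonal complement of $E+E'+\mathbb Cg+\mathbb Cx$. Then $\|U-I\|_1\le4(m+1)$, so $\|U^*T_jU-T_j\|_1\le8(m+1)\|T_j\|$. The vectors $Ug_n$ lie in $E^\perp$ and satisfy
\[
|\ip{x}{Ug_n}|^2=\frac{s_n}{S},\qquad q(Ug_n)=(1+s_n)\lambda_n+\eta_n,\qquad\sum_n|\eta_n|\le8(m+1)R.
\]

Let $G=\{n\in F:|\eta_n|<rs_n\}$. Then $\sum_{F\setminus G}s_n\le 8(m+1)R/r\le S/4$. For $n\in G$ we have $-\eta_n/s_n\in\Int K$. Take spare vectors $v_n'$ with these values for the span of $E$, $x$ and the $Ug_n$, and put
\[
e_n=\frac{Ug_n+\sqrt{s_n}\,v_n'}{\sqrt{1+s_n}}.
\]
These vectors are orthonormal, lie in $E^\perp$, and have $q(e_n)=\lambda_n$. Finally,
\[
\sum_{n\in G}|\ip{x}{e_n}|^2=\sum_{n\in G}\frac{s_n}{S(1+s_n)}\ge\frac23\cdot\frac34.\qedhere
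\]
\end{proof}

\begin{theorem}\label{thm:suff}
For any tuple $T$, a sequence $\lambda$ in $\Int K$ with $\beta(\lambda)=\infty$ is a diagonal of $T$.
\end{theorem}

\begin{proof}
Let $(x_l)$ list each vector of some basis infinitely often. Before step $l$ we have finitely many orthonormal vectors $e_n$, $n\in F_0$, with $q(e_n)=\lambda_n$. Let $E$ be their span. If $x_l\notin E$, enlarge the family by applying Proposition~\ref{prop:step} to the normalized projection of $x_l$ on $E^\perp$. This at least halves the squared distance from $x_l$ to the span. If the index $l$ is still unused, add a spare vector $e_l$ with value $\lambda_l$. In the end every index is used, and every $x_l$ lies in the closed span of the $e_n$.
\end{proof}

\section{NECESSITY OF THE EXTENDED BLASCHKE CONDITION}

To prove the converse we start from a basis with diagonal $\lambda$ and rotate some of its vectors so that their values move outward. This makes $\beta(\lambda)$ large unless the basis is extremal. Let $K^\circ=\{y:y\cdot z\le1\text{ for all }z\in K\}$, a compact convex set.

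\begin{proposition}\label{prop:nec}
Let $T$ be any tuple, and let $(e_n)$ be a basis with $\lambda_n=q(e_n)\in\Int K$. Put
\[
\eps_n=\min_{y\in K^\circ}\Big(1-y\cdot\lambda_n+\|y\cdot(T-\lambda_n)e_n\|^2\Big)>0.
\]
Then $\sum_n\eps_n\le128\,kRr^{-2}\beta(\lambda)$. If $\beta(\lambda)<\infty$, the basis is extremal.
\end{proposition}

\begin{proof}
Fix a finite set $F\subset\mathbb N$.

\emph{Step 1: Selecting the vectors to be moved.}
Let $Q_n$ be the projection onto the span of the vectors $y\cdot(T-\lambda_n)e_n$, $y\in\mathbb R^k$. It has rank at most $k$, and $Q_ne_n=0$. Form $J\subset F$ by keeping each index independently with probability $1/(4k)$, and let
\[
G=\Big\{n\in J:\ \sum_{m\in J}\|Q_ne_m\|^2\le\tfrac12\Big\}.
\]
The inner sum is independent of the event $n\in J$ and has mean at most $1/4$. By Markov's inequality, each $n\in F$ lies in $G$ with probability at least $1/(8k)$. Fix an outcome with
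\[
S:=\sum_{n\in G}\eps_n\ge\frac1{8k}\sum_{n\in F}\eps_n.
\]
Let $P$ project onto the span of $(e_m)_{m\in G}$. If $n\in G$ and $v=Q_nv$, then $\|Pv\|^2=\sum_{m\in G}|\ip{v}{Q_ne_m}|^2\le\|v\|^2/2$. So the real-linear map $\xi_n(y)=(I-P)(y\cdot T)e_n$ satisfies
\begin{equation}\label{eq:xi}
\|\xi_n(y)\|^2\ge\tfrac12\|y\cdot(T-\lambda_n)e_n\|^2.
\end{equation}

\emph{Step 2: Choosing the directions.}
For $n\in G$ let $C_n=\{y\in K^\circ:1-y\cdot\lambda_n\le\eps_n/2\}$. If $C_n$ is empty, put $w_n=0$. Otherwise let $\xi$ be the vector of least norm in the compact convex set $\xi_n(C_n)$. By \eqref{eq:xi} and the definition of $\eps_n$ we have $\|\xi\|\ge\sqrt{\eps_n}/2$. Put $w_n=\sqrt{\eps_n}\,\xi/\|\xi\|$, and note that $\Re\ip{\xi_n(y)}{\xi}\ge\|\xi\|^2$ for $y\in C_n$.

In both cases $Pw_n=0$ and $\|w_n\|^2\le\eps_n$, and the vector $\zeta_n=(2\Re\ip{T_je_n}{w_n})_{j=1}^k$ satisfies $y\cdot\zeta_n\ge\eps_n$ for all $y\in C_n$. For a unit vector $u$ we have $h(u)\ge r$ and $y=u/h(u)\in K^\circ$. Thus for $0<t\le1/2$,
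\[
\max\{h(u)-u\cdot\lambda_n,\ tu\cdot\zeta_n\}=h(u)\max\{1-y\cdot\lambda_n,\ ty\cdot\zeta_n\}\ge rt\eps_n.
\]
By \eqref{eq:d}, this says that $d(\lambda_n,\lambda_n+t\zeta_n)\ge rt\eps_n$.

\emph{Step 3: Rotating.}
The operator $Bx=\sum_{n\in G}\big(\ip{x}{e_n}w_n-\ip{x}{w_n}e_n\big)$ is skew-adjoint, with $Be_n=w_n$ for $n\in G$ and $\|B\|_2^2\le2S$. Taylor's formula in the trace norm gives
\[
\big\|e^{-tB}T_je^{tB}-T_j-t[T_j,B]\big\|_1\le\frac{t^2}{2}\big\|[[T_j,B],B]\big\|_1\le4t^2\|T_j\|S.
\]
Also $\ip{[T_j,B]e_n}{e_n}$ is the $j$th coordinate of $\zeta_n$. So the orthonormal vectors $f_n=e^{tB}e_n$ satisfy $\sum_{n\in G}|q(f_n)-\lambda_n-t\zeta_n|\le4t^2RS$. Taking $t=r/(8R)$, we obtain
\[
\beta(\lambda)\ge rtS-4t^2RS=\frac{r^2S}{16R}.
\]
As $F$ was arbitrary, the inequality follows.

Now suppose $\beta(\lambda)<\infty$, and let $y_n$ attain the minimum defining $\eps_n$. For large $n$ we have $y_n\cdot\lambda_n\ge1/2$, so $|y_n|\ge1/(2R)$. Put $u_n=y_n/|y_n|$. Since $u_n\cdot\lambda_n\le h(u_n)\le1/|y_n|$,
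\[
\|(u_n\cdot T-h(u_n))e_n\|^2=(h(u_n)-u_n\cdot\lambda_n)^2+\|u_n\cdot(T-\lambda_n)e_n\|^2\le4R^2(\eps_n^2+\eps_n).
\]
The right side is summable.
\end{proof}

\mainone

\begin{proof}
Combine Theorem~\ref{thm:suff} and Proposition~\ref{prop:nec}.
\end{proof}

\begin{corollary}\label{cor:structure}
Suppose $T$ is not exceptional, and let $\mathcal D$ be the set of its diagonals with entries in $\Int K$.
\begin{enumerate}
\item Trace-class perturbations of $T$ do not change $\mathcal D$.
\item If $\lambda\in\mathcal D$, $\lambda'_n\in\Int K$ and $\sum_n|\lambda_n-\lambda_n'|<\infty$, then $\lambda'\in\mathcal D$.
\item The set $\mathcal D$ is convex.
\item If $W(T)\subset K$, then $\mathcal D$ consists of the sequences in $\Int K$ satisfying \eqref{eq:blaschke}.
\end{enumerate}
\end{corollary}

\begin{proof}
Trace-class perturbations preserve $K$ and extremal bases. So (i) and (ii) follow from the Lipschitz property of $d$. Concavity of $d$ gives $\beta(t\lambda+(1-t)\lambda')\ge t\beta(\lambda)$ for $0<t\le1$, which proves (iii). In (iv), $\beta(\lambda)$ is the sum in \eqref{eq:blaschke}.
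\end{proof}

\section{EXCEPTIONAL OPERATORS AND APPLICATIONS}

We first give a test valid for all tuples. We then show that an exceptional operator satisfies a restrictive relation in the Calkin algebra.

\begin{lemma}\label{lem:reducing}
Suppose there are $c\in\Int K$ and weakly null unit vectors $x_m$ with $\|(T_j-c_j)x_m\|\to0$ for all $j$. Then $T$ is not exceptional.
\end{lemma}

\begin{proof}
Take $c=0$. Given an extremal basis, let $D_j$ be the diagonal operator whose entries are the $j$th coordinates of the $u_n$, and let $D_0=\diag(h(u_n))\ge rI$. Then $\sum_jT_jD_j-D_0$ is Hilbert--Schmidt, and so is its adjoint $\sum_jD_jT_j-D_0$. Applying the adjoint to $x_m$ gives $\|D_0x_m\|\to0$, which is impossible.
\end{proof}

From now on we consider a single operator $A$, so that $u\cdot T=\Re(\bar uA)$. Suppose $A$ has an extremal basis, and let $U=\diag(u_n)$. Then $AU^*+A^*U-2h(U)$ is Hilbert--Schmidt. The images $a,v$ of $A,U$ in the Calkin algebra therefore satisfy
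\begin{equation}\label{eq:calkin}
av^*+a^*v=2h(v).
\end{equation}

\begin{lemma}\label{lem:irr}
Let $h$ be a continuous real function on the unit circle. Suppose an element $a$ and a unitary $v$ of a unital $C^*$-algebra satisfy \eqref{eq:calkin}.
\begin{enumerate}
\item For each irreducible representation $\pi$ of $C^*(a,v)$ there are a unimodular $u$ and a selfadjoint unitary $S$ with $\pi(v)=uS$ and $\Re(\bar u\pi(a))=h(uS)S$.
\item For each irreducible representation $\rho$ of $C^*(1,a)$ there is a unimodular $u$ such that $h(u)$ is an eigenvalue of $\Re(\bar u\rho(a))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply \eqref{eq:calkin} on the left by $v$, multiply its adjoint on the right by $v$, and subtract. The result is $vav^*=v^*av$, so $v^2$ is central in $C^*(a,v)$. Hence $\pi(v)=uS$, and substitution in \eqref{eq:calkin} gives (i). In particular, $\Re(\bar u\pi(a))$ has spectrum in $\{h(u),-h(-u)\}$. Every $\rho$ is a subrepresentation of the restriction of some $\pi$ \cite[2.10.2]{D}. Replacing $u$ by $-u$ if necessary, we get (ii).
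\end{proof}

\begin{proposition}\label{prop:essnormal}
If $A$ is essentially normal and exceptional, then $A-c$ is Fredholm of index zero for every $c\notin\partial K$.
\end{proposition}

\begin{proof}
For $c\notin K$ this holds because $\mathbb C\setminus K$ is connected and misses $\sigma_e(A)$. Let $c\in\Int K$, and take $c=0$, so that $h\ge r$. In Lemma~\ref{lem:irr}(i), $S$ is then the sign of $\Re(\bar u\pi(a))$, and so it commutes with the normal operator $\pi(a)$. Hence $a$ commutes with $v$, and \eqref{eq:calkin} reads $\Re(av^*)=h(v)\ge r$. The segment from $av^*$ to $1$ consists of invertible elements. Thus $AU^*$, and with it $A$, is Fredholm of index zero.
\end{proof}

Recall that $A$ is \emph{hyponormal} if $A^*A\ge AA^*$, and \emph{pure} if it has no nonzero normal direct summand. The following facts are standard, and their proof is short.

\begin{lemma}\label{lem:hypo}
Let $A$ be hyponormal.
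\begin{enumerate}
\item For $|u|=1$, every eigenspace of $\Re(\bar uA)$ reduces $A$ to a normal operator.
\item $A=\diag(\mu_j)\oplus A_0$, where $(\mu_j)$ lists the eigenvalues outside $K$, and $W(A_0)\subset K$.
\item If $A$ is pure, then $W(A)\subset\Int K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bar uA=X+iY$ with $X,Y$ selfadjoint, so that $i[X,Y]\ge0$. If $Xf=\alpha f$, then $\ip{[X,Y]f}{f}=0$. Hence $[X,Y]f=0$ and $XYf=\alpha Yf$, which proves (i).

The eigenspaces of $A$ are reducing, because $\|(A-\mu)^*f\|\le\|(A-\mu)f\|$. This gives the decomposition in (ii). Any spectrum of $\Re(\bar uA_0)$ above $h(u)$ would consist of eigenvalues of finite multiplicity. By (i) it would produce an eigenvalue of $A_0$ outside $K$. So $\Re(\bar uA_0)\le h(u)$ for all $u$, proving (ii).

If $A$ is pure, then $A=A_0$ and $h(u)$ is not an eigenvalue of $\Re(\bar uA)$. Thus $\Re(\bar uq(f))<h(u)$ for every $u$ and every unit vector $f$.
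\end{proof}

\maintwo

\begin{proof}
The support function $h$ depends $1$-Lipschitz continuously on $A$, so the condition $\Int K\ne\emptyset$ is open.

Suppose $A$ is a norm limit of exceptional operators, and let $v_m$ be the corresponding unitaries in the Calkin algebra $\mathcal Q$. The constant sequence $a$ and the sequence $v=(v_m)$ satisfy \eqref{eq:calkin} in $\ell^\infty(\mathcal Q)/c_0(\mathcal Q)$. Lemma~\ref{lem:irr}(ii) then gives
\begin{equation}\label{eq:touch}
W(\rho(a))\not\subset\Int K\quad\text{for every irreducible representation $\rho$ of $C^*(1,a)$.}
\end{equation}
It therefore suffices to approximate an arbitrary $A$ by operators for which $\Int K\ne\emptyset$ and \eqref{eq:touch} fails.

Let $Z=\rho(a)$ for some irreducible $\rho$, so that $W(Z)\subset K$. By Voiculescu's theorem \cite{V}, $A$ is a norm limit of operators unitarily equivalent to $A\oplus Z^{(\infty)}$. Replacing $Z^{(\infty)}$ by $(Z\oplus(Z+\eps)\oplus(Z+i\eps))^{(\infty)}$ puts a triangle into the essential numerical range. So we may assume from the start that $0\in\Int K$. Now $A\oplus((1-\eps)Z)^{(\infty)}$ has essential numerical range $K$. Its Calkin image is sent to $(1-\eps)Z$ by an irreducible representation, and $W((1-\eps)Z)\subset\Int K$. This proves the first assertion.

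Let $A$ be hyponormal and not normal. Lemma~\ref{lem:hypo}(iii), applied to the pure part of $A$, gives $\Int K\ne\emptyset$. Suppose $A$ is exceptional. By Lemmas~\ref{lem:irr}(ii) and \ref{lem:hypo}(i), $\rho(a)$ is normal for every irreducible $\rho$, so $A$ is essentially normal. By Proposition~\ref{prop:essnormal}, $\sigma(A)\setminus\partial K$ consists of eigenvalues. These are countable, since the eigenspaces are mutually orthogonal. Thus $\sigma(A)$ has area zero. Putnam's inequality $\pi\|A^*A-AA^*\|\le\operatorname{area}\sigma(A)$ \cite{P} makes $A$ normal, a contradiction.
\end{proof}

\begin{corollary}\label{cor:all}
Assume one of the following.
\begin{enumerate}
\item $A$ is a pure hyponormal operator and $C=\conv\sigma(A)$.
\item $A$ is the Toeplitz operator on $H^2$ with symbol $\varphi\in L^\infty$, the set $C$ is the convex hull of the essential range of $\varphi$, and this range meets $\Int C$.
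\end{enumerate}
Then a complex sequence $\lambda$ is a diagonal of $A$ if and only if it lies in $\Int C$ and $\sum_n\dist(\lambda_n,\partial C)=\infty$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:structure}(iv), it suffices to check that $A$ is not exceptional, that $K=C$, and that $W(A)\subset\Int C$. In case (i) use Theorem~\ref{thm:rare}, Lemma~\ref{lem:hypo}(iii), and the equality $\overline{W(A)}=\conv\sigma(A)$ for hyponormal operators \cite{S}.

In case (ii), $\varphi\in\Int C$ on a set of positive measure, and a unit vector $f\in H^2$ is nonzero almost everywhere. So $q(f)=\int\varphi|f|^2\in\Int C$. Let $z$ tend radially to a Lebesgue point $\xi$ of $\varphi$. The normalized reproducing kernels $k_z$ tend weakly to zero, and $\|(\varphi-\varphi(\xi))k_z\|_2\to0$. Hence both $A-\varphi(\xi)$ and its adjoint tend to zero on $k_z$. This gives $K=C$, and Lemma~\ref{lem:reducing} applies.
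\end{proof}

\section{HYPONORMAL OPERATORS WITH OUTLYING EIGENVALUES}

We prove Theorem~\ref{thm:hypo} by comparing $\beta(\lambda)$ with a convex program that distributes the eigenvalues $\mu_j$ among the $\lambda_n$. The comparison requires sharing one eigenvector among many orthonormal vectors. For this we use a chain of plane rotations, a device of Fan \cite{F} and Loreaux--Weiss \cite[Section 3]{LW}, together with an estimate of its error.

\begin{lemma}\label{lem:chain}
Let $f,v_1,\dots,v_m$ be orthonormal, and suppose that $A$ compresses to $\diag(\mu,\lambda_1,\dots,\lambda_m)$ on their span. Let $\tilde\mu,\tilde\lambda_1,\dots,\tilde\lambda_m$ be collinear points. If $w_n\ge0$, $\sum_nw_n\le1$ and $0<t\le1/4$, then the span contains orthonormal $g_1,\dots,g_m$ with
\[
\sum_n\big|q(g_n)-\lambda_n-tw_n(\mu-\lambda_n)\big|\le8t^2\sum_nw_n\big(|\mu-\tilde\mu|+|\lambda_n-\tilde\lambda_n|\big).
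\]
\end{lemma}

\begin{proof}
Order the indices so that $|\tilde\lambda_n-\tilde\mu|$ is nondecreasing. Let $\tilde q$ be the quadratic form of $\diag(\tilde\mu,\tilde\lambda_1,\dots,\tilde\lambda_m)$. Put $f_0=f$ and
\[
g_n=\sqrt{1-\omega_n}\,v_n+\sqrt{\omega_n}\,f_{n-1},\qquad f_n=\sqrt{1-\omega_n}\,f_{n-1}-\sqrt{\omega_n}\,v_n,
\]
where $\omega_n\in[0,2tw_n]$ is chosen inductively as follows.

At stage $n$, the numbers $c_l=|\ip{f_{n-1}}{v_l}|^2$, $l<n$, satisfy $c_l\le\omega_l\le2tw_l$, and $\tilde q(f_{n-1})=\tilde\mu+\sum_lc_l(\tilde\lambda_l-\tilde\mu)$. By collinearity and the ordering,
\[
\tilde q(f_{n-1})-\tilde\lambda_n=\theta(\tilde\mu-\tilde\lambda_n)\quad\text{for a real $\theta$ with }|\theta-1|\le2t.
\]
Put $\omega_n=tw_n/\theta$. Then $\omega_n\le2tw_n$, $|\omega_n-tw_n|\le4t^2w_n$, and $\tilde q(g_n)=\tilde\lambda_n+tw_n(\tilde\mu-\tilde\lambda_n)$. Writing $\Delta_l=(\mu-\tilde\mu)-(\lambda_l-\tilde\lambda_l)$, we obtain
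\[
q(g_n)-\lambda_n-tw_n(\mu-\lambda_n)=(\omega_n-tw_n)\Delta_n-\omega_n\sum_{l<n}c_l\Delta_l.
\]
Summed in modulus over $n$, each term on the right contributes at most $4t^2\sum_nw_n|\Delta_n|$.
\end{proof}

\mainthree

\begin{proof}
The closure of $W(A+X)$ is convex and contains $K$. Hence
\[
\beta(\lambda)\le\sum_n\dist(\lambda_n,\partial W(A+X))+\|X\|_1,
\]
and Theorem~\ref{thm:main} gives (i)$\implies$(ii). For (ii)$\implies$(iii), take $X=\diag(\mu_j'-\mu_j)\oplus0$ in the decomposition of Lemma~\ref{lem:hypo}(ii). It remains to show that (iii) fails when $\beta(\lambda)<\infty$. In Steps 1--3 we fix $N$ and use only indices $n,j\le N$.

\emph{Step 1: A convex program.}
A \emph{plan} assigns to each $n$ a point $\kappa_n\in K$ and numbers $s_n,m_n,w_{nj}\ge0$ such that
\begin{equation}\label{eq:plan}
s_n+m_n+\sum_jw_{nj}=1,\qquad\lambda_n=m_n\kappa_n+\sum_jw_{nj}\mu_j.
\end{equation}
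In the variables $s_n,m_n,w_{nj},m_n\kappa_n$ the plans form a compact convex set. Fix a plan maximizing $\sum_ns_n$ subject to $\sum_nw_{nj}\le1$ for all $j$, and call the maximum $V_N$.

A plan with $w=0$ satisfies these constraints strictly, so there are Lagrange multipliers $y_j\ge0$. That is, our plan maximizes $\sum_n(s_n-\sum_jy_jw_{nj})$ among all plans, and $y_j\sum_nw_{nj}=y_j$. Put $\tilde\mu_j=\mu_j/(1+y_j)$, and let $p_N$ be the Minkowski functional of $C_N=\conv(K\cup\{\tilde\mu_j:j\le N\})$.

Plans correspond to representations
\[
\lambda_n=m_n\kappa_n+\sum_j(1+y_j)w_{nj}\tilde\mu_j
\]
whose coefficients have sum $1-(s_n-\sum_jy_jw_{nj})$, and every such representation with sum at most $1$ comes from a plan. The least possible sum is $p_N(\lambda_n)<1$. Thus, with $\delta_n=1-p_N(\lambda_n)$,
\begin{equation}\label{eq:dual}
s_n=\delta_n+\sum_jy_jw_{nj},\qquad V_N=\sum_n\delta_n+\sum_jy_j.
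\end{equation}

If $\lambda_n=0$, then all $w_{nj}$ vanish. Otherwise put $\tilde\lambda_n=\lambda_n/p_N(\lambda_n)\in\partial C_N$. Every $\tilde\mu_j$ with $w_{nj}>0$ lies in the smallest face of $C_N$ containing $\tilde\lambda_n$. This face is either $\{\tilde\lambda_n\}$ or an edge, meaning a maximal nondegenerate segment of $\partial C_N$. Moreover,
\begin{equation}\label{eq:close}
|\mu_j-\tilde\mu_j|\le Ry_j,\qquad|\lambda_n-\tilde\lambda_n|\le R\delta_n.
\end{equation}

\emph{Step 2: Thinning the plan.}
An edge meets at most two other edges. So the finitely many edges just found can be given three colors in such a way that edges of equal color are disjoint. Give $n$ the color of its edge, or any color if it has none. Some color class $F$ has $\sum_{n\in F}s_n\ge V_N/3$. For each $j$, the point $\tilde\mu_j$ and the points $\tilde\lambda_n$ with $n\in F$ and $w_{nj}>0$ are now collinear.

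For $n\in F$ keep $\kappa_n$ fixed, and consider the nonnegative solutions of \eqref{eq:plan} that use only those $j$ with $w_{nj}>0$. They form a polytope defined by three real equations, so its vertices have at most three nonzero coordinates. Choose independent random vertices $(\hat s_n,\hat m_n,\hat w_{nj})$ with means $(s_n,m_n,w_{nj})$.

Let $G$ consist of those $n\in F$ such that $\sum_{l\in F\setminus\{n\}}\hat w_{lj}\le6$ whenever $\hat w_{nj}>0$. Then $\sum_{n\in G}\hat w_{nj}\le7$ for every $j$. Conditionally on its own vertex, $n$ lies in $G$ with probability at least $1/2$, by Markov's inequality. Put
\[
S=\sum_{n\in G}\hat s_n,\qquad L=\sum_{n\in F}\sum_j\hat w_{nj}(y_j+\delta_n).
\]
Then $\mathbb ES\ge V_N/6$, and $\mathbb EL\le V_N$ by \eqref{eq:dual}. Fix an outcome with $S-L/12\ge V_N/12$.

\emph{Step 3: Realizing the plan by vectors.}
Let $t=r/(192R)$ and $\tau=t/21$. Take orthonormal eigenvectors for the $\mu_j$, $j\le N$. For their span take a family of spare vectors containing three vectors of value $\lambda_n$ for each $n\in G$. Allot a different one of these three to each $j$ with $\hat w_{nj}>0$.

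For each $j$, apply Lemma~\ref{lem:chain} to the $j$th eigenvector and the vectors allotted to $j$, with weights $\hat w_{nj}/7$. Replace the allotted vectors by the resulting ones. The compression of $A$ is block diagonal for these groups, where an unallotted vector forms its own block. The three vectors belonging to $n$ lie in different blocks. Let $f_n$ be their sum divided by $\sqrt3$. The $f_n$ are orthonormal, and \eqref{eq:close} gives
\[
\sum_{n\in G}|q(f_n)-z_n|\le8t\tau RL,\qquad\text{where }z_n=\lambda_n+\tau\sum_j\hat w_{nj}(\mu_j-\lambda_n).
\]
By \eqref{eq:plan}, $(1+\tau\hat s_n+\tau\hat m_n)\lambda_n=z_n+\tau\hat m_n\kappa_n$. So $\lambda_n$ is a convex combination of $z_n$, $\kappa_n$ and $0$, in which $0$ has weight at least $\tau\hat s_n/2$. Hence $d(\lambda_n,z_n)\ge r\tau\hat s_n/2$, and
\[
\beta(\lambda)\ge\frac{r\tau}{2}S-8t\tau RL=\frac{r\tau}{2}\Big(S-\frac L{12}\Big)\ge\frac{r\tau}{24}V_N.
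\]

\emph{Step 4: Passing to the limit.}
If $\beta(\lambda)<\infty$, then $M=\sup_NV_N<\infty$. By \eqref{eq:dual}, along a subsequence the multipliers converge coordinatewise to numbers $y_j$ with $\sum_jy_j\le M$. Put $\mu_j'=\mu_j/(1+y_j)$, so that $\sum_j|\mu_j-\mu_j'|\le RM$.

Let $p$ be the Minkowski functional of $C=\conv(K\cup\{\mu_1',\mu_2',\dots\})$. Rescaling the coefficients in any finite representation of $\lambda_n$ shows that $\limsup p_N(\lambda_n)\le p(\lambda_n)$ along the subsequence. Fatou's lemma and \eqref{eq:dual} yield
\[
\sum_n\dist(\lambda_n,\partial C)\le R\sum_n\big(1-p(\lambda_n)\big)\le RM.
\]
Thus (iii) fails.
\end{proof}

\section{FAILURE OF THE TRACE-CLASS TEST IN GENERAL}\label{sec:example}

The implication (i)$\implies$(ii) of Theorem~\ref{thm:hypo} holds for every non-exceptional operator, by the same proof. The converse does not, because the numerical range cannot detect whether the vectors that reach beyond $K$ are exactly orthogonal.

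\begin{proposition}
There are a non-exceptional operator $A$ with $W_e(A)=\overline{\mathbb D}$ and a sequence $\lambda$ in $\mathbb D$ which satisfies Theorem~\textup{\ref{thm:hypo}(ii)} but is not a diagonal of $A$.
\end{proposition}

\begin{proof}
For each $j\ge1$ choose $j^2$ distinct unimodular numbers $\zeta_{ji}$ with arguments in $[4^{-j},2\cdot4^{-j}]$. Let $M$ be a $j^2\times j^2$ matrix close to $I$ whose columns $x_{ji}$ are pairwise non-orthogonal unit vectors. Put $Z=M\diag(\zeta_{ji})M^{-1}$. When $M=I$, the map $Q\mapsto Q+Z^*QZ$ is invertible and sends $I/2$ to $I$. So we can arrange that $\|M\|,\|M^{-1}\|\le\sqrt2$, and that $Q+Z^*QZ=I$ for some $Q\ge I/4$.

Put $A_j=2QZ$. As in Ando's description of the operators of numerical radius one \cite{An}, for $|\zeta|=1$ we have
\begin{equation}\label{eq:ando}
I-\Re(\bar\zeta A_j)=(Z-\zeta)^*Q(Z-\zeta)\ge\tfrac1{16}\min_i|\zeta-\zeta_{ji}|^2.
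\end{equation}
Thus $W(A_j)\subset\overline{\mathbb D}$. For $\zeta=\zeta_{ji}$ the left side has kernel $\mathbb Cx_{ji}$, and so $\ip{A_jx_{ji}}{x_{ji}}=\zeta_{ji}$.

Let $N$ be multiplication by $z$ on $L^2(\mathbb D)$, and define
\[
A=N\oplus\bigoplus_j(1+\eps_j)A_j\otimes I_{k_j},\qquad\eps_j=\frac1{j^2k_j}\le16^{-j-3},
\]
with the integers $k_j$ to be chosen below. Then $K=\overline{\mathbb D}$, and $A$ is not exceptional by Lemma~\ref{lem:reducing}. Let $\lambda$ list each point $(1-\eps_j/j^2)\zeta_{ji}$ exactly $k_j$ times, so that $\sum_n(1-|\lambda_n|)=\sum_jj^{-2}$.

Let $(b_n)$ list the tensor products of the $x_{ji}$ with the standard basis vectors of $\mathbb C^{k_j}$, in the corresponding order. This is a Bessel sequence with bound $2$, so $\sum_n|\ip{Xb_n}{b_n}|\le2\|X\|_1$. Since $q(b_n)=(1+\eps_j)\zeta_{ji}$,
\[
\dist(\lambda_n,\partial W(A+X))\ge d(\lambda_n,q(b_n))-|\ip{Xb_n}{b_n}|\ge\frac{\eps_j}{2}-|\ip{Xb_n}{b_n}|.
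\]
The $j$th block has $1/\eps_j$ indices, so condition (ii) holds.

To bound $\beta(\lambda)$, fix $j$ and drop it from the notation. Let $P_i$ project onto $x_i\otimes\mathbb C^k$. Let $\Pi_i$ be the sum of $P_i$ and the spectral projection of $N$ for a disc about $\zeta_i$, these discs being disjoint. By \eqref{eq:ando}, $I-\Re(\bar\zeta_iA)\ge16^{-j-3}$ on every matrix block other than the $j$th. Hence there is $\gamma>0$, independent of all the $k_l$, such that for $\eps\le\gamma$,
\begin{equation}\label{eq:gap}
\Re(\bar\zeta_iA)-I\le\eps P_i-\gamma(I-\Pi_i).
\end{equation}

Take a finite orthonormal family $(f_n)$ with indices in the $j$th block. Let $F_i$ project onto the span of the $f_n$ belonging to $\zeta_i$, and put $a_i=\|(I-\Pi_i)F_i\|_2^2$. Let $X_i$ be the compression of $F_i$ to $x_i\otimes\mathbb C^k$, regarded as a positive contraction on $\mathbb C^k$. For $i\ne l$ we have $F_iF_l=0$ and $\Pi_i\Pi_l=P_iP_l$. Therefore
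\[
|\ip{x_i}{x_l}|^2\Tr(X_iX_l)=\|F_i\Pi_i\Pi_lF_l\|_2^2\le2(a_i+a_l).
\]
Expanding $\Tr(I-\sum_iX_i)^2\ge0$ and using $X_i^2\le X_i$ gives
\[
\sum_i\Tr X_i\le k+\sum_{i\ne l}\Tr(X_iX_l)\le k+c\sum_ia_i,
\]
where $c\ge1$ depends only on the $x_i$.

Choose $k=k_j$ so large that $c\eps\le\gamma$. By \eqref{eq:gap}, the sum of $\Re(\bar\zeta_iq(f_n))-1$ over the family is at most $\eps k=j^{-2}$. Passing to a subfamily gives the same bound for the sum of the positive parts. Finally, \eqref{eq:d} gives $d(\lambda_n,z)\le1-|\lambda_n|+(\Re(\bar\zeta_iz)-1)_+$. Hence $\beta(\lambda)\le2\sum_jj^{-2}<\infty$, and $\lambda$ is not a diagonal by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
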